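\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2cm,right=2cm,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\np}{\mathsf n}
\newcommand{\fp}{\mathrm{f.p.}\!\int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title[Spectrum and optimal Morse index bound]{The full spectrum and the optimal Morse index bound for multi-bubble solutions to the Brezis--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive $m$-bubble solutions of $-\Delta u=u^p+\e u^q$ in a bounded domain of $\R^N$, with Dirichlet conditions and $p=(N+2)/(N-2)$. We treat all $N\ge3$ and $1\le q<p$, with no assumption on the concentration rates or on the Green--Robin matrix. We expand every eigenvalue of the linearized problem to the order of the bubble interaction, and we obtain finer expansions for the eigenvalues tending to $1$. When the Green--Robin matrix is singular, a renormalized volume governs both the concentration rate and one of these eigenvalues. We prove that the Morse index plus the nullity never exceeds $(N+1)m-1$. For $N\ge4$ and $m\geq2$ this is optimal: every integer from $m$ to $(N+1)m-1$ is the index of nondegenerate $m$-bubble solutions on some domain.
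\end{abstract}
\maketitle

\section{Motivation and main results}

Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded domain, let $p=(N+2)/(N-2)$ and let $1\le q<p$. We consider
\begin{equation}\label{BN}
-\Delta u=f(u):=u^p+\e u^q,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Put $\tau=(N-2)/2$ and $\beta=p-q$. The bubbles are $W(x)=[N(N-2)]^{\tau/2}(1+|x|^2)^{-\tau}$ and $W_{\delta,\xi}=\delta^{-\tau}W((\cdot-\xi)/\delta)$, and $P$ denotes the projection onto $H^1_0(\Omega)$. Solutions $u=u_\e$, with $\e\to0^+$, are \emph{$m$-bubble solutions} if
\begin{equation}\label{H}
\Big\|u_\e-\sum_{i=1}^mPW_{\delta_i,\xi_{i\e}}\Big\|_{H^1_0}\to0,\qquad \delta_i=\delta_{i\e}\to0,\qquad \xi_{i\e}\to\xi_i\in\Omega,\qquad \xi_i\ne\xi_j\ \ (i\ne j).
\end{equation}
Let $\mu_{1\e}\le\mu_{2\e}\le\cdots$ be the eigenvalues of $-\Delta v=\mu f'(u_\e)v$ in $H_0^1(\Omega)$. The Morse index $\ind(u_\e)$ counts those below $1$, and $\ind_0(u_\e)$ counts those not exceeding $1$.

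Problem \eqref{BN} goes back to Brezis and Nirenberg \cite{BN}, and its one-bubble solutions were described by Han \cite{Han} and Rey \cite{Rey}. Solutions with several bubbles were constructed in \cite{MuP,MiP,PRV,YZ}. Their asymptotics were studied by K\"onig and Laurain \cite{KL} for $q=1$ and by Gao and Ma \cite{GM} for $q>1$. For $q=1$ and $N\ge4$, every unbounded sequence of solutions with $\e\to0$ has a subsequence satisfying \eqref{H}, by \cite[Proposition 2.1]{KL}.

The link between the Morse index and the Green function was found for the slightly subcritical problem by Bahri, Li and Rey \cite{BLR}. The corresponding eigenvalue expansions are due to Grossi and Pacella \cite{GP} and to Choi, Kim and Lee \cite{CKL}. For \eqref{BN}, Yang and Zhao \cite{YZ} determined the limits of all the $\mu_{l\e}$. In the range
\begin{equation}\label{range}
N=4,\ 1<q<3,\qquad\text{or}\qquad N\ge5,\ 1\le q<p,
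\end{equation}
and for widths comparable to $\e^{2/(N-6+q(N-2))}$, they expanded the first $(N+2)m$ eigenvalues and deduced
\begin{equation}\label{old}
m\le\ind(u_\e)\le\ind_0(u_\e)\le(N+1)m .
\end{equation}
Cingolani, Yang and Zhao \cite{CYZ} then expanded the first $6m$ eigenvalues for $N=4$, $q=1$, when the Green--Robin matrix is positive definite.

These expansions do not cover dimension three, the eigenvalues with $l>(N+2)m$, or a singular Green--Robin matrix. In the singular case, \cite[Theorem 1.1]{KL} gives only a one-sided bound for the concentration rate. We treat all three situations, and we replace \eqref{old} by the optimal bound.

\subsection{Main results}
Let $G(x,y)=\Gamma(x-y)-H(x,y)$ be the Green function of $\Omega$, where $\Gamma$ is the fundamental solution of $-\Delta$. The Green--Robin matrix $M=M(\xi)$ has entries $M_{ii}=H(\xi_i,\xi_i)$ and $M_{ij}=-G(\xi_i,\xi_j)$ for $i\neq j$. Given $m$-bubble solutions, put $\delta=\max_i\delta_i$ and pass to a sequence along which $\delta_i/\delta\to\lambda_i$. Set
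\[
t_i=\lambda_i^\tau\int_{\R^N}W^p,\qquad d_i=t_i(Mt)_i,\qquad g=\sum_it_iG(\cdot,\xi_i),\qquad \kappa=\e\int_\Omega u_\e^{q+1}.
\]
By Lemma \ref{point} below, all $\lambda_i$ are positive and exactly one of the following holds.
\begin{itemize}
\item[(R)] \emph{Regular case:} all $d_i>0$, and $\beta<2$.
\item[(L)] \emph{Logarithmic case:} all $d_i>0$, $N=4$ and $q=1$, so that $\beta=2$.
\item[(D)] \emph{Degenerate case:} $Mt=0$.
\end{itemize}
Only (D) is possible if $N=3$ and $q\le3$.

Let $\pi:\R^N\to\mathbb S^N$ be the inverse stereographic projection and let $\np=\pi(\infty)$. Let $\mathcal Y_s$ be the space of spherical harmonics of degree $s$ on $\mathbb S^N$, with squared norm $p\int W^{p+1}(Y\circ\pi)^2$, and let $h_s=\dim\mathcal Y_s$. For $Y\in\mathcal Y_s$,
\[
-\Delta(W\,Y\circ\pi)=\mu_s^\star\,pW^p\,Y\circ\pi,\qquad \mu_s^\star=\frac{N(N-2)+4s(s+N-1)}{N(N+2)} .
\]
We shall use \cite[Theorem 1.2]{YZ}: under \eqref{H}, each $\mu_{l\e}$ converges to the $l$-th term of the nondecreasing sequence in which $\mu^\star_s$ is repeated $mh_s$ times, $s=0,1,\dots$

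For $F\in C(\mathbb S^N)$ put $\langle F\rangle=\int W^{q+1}F\circ\pi\big/\int W^{q+1}$ if $W^{q+1}$ is integrable, and $\langle F\rangle=F(\np)$ otherwise. For an even polynomial $F=\sum_{n\text{ even}}F_n$, with $F_n\in\mathcal Y_n$, define
\[
\mathfrak l(F)=\frac{q(q+1)}{\beta}\langle F\rangle+(p-1)\sum_{n\text{ even}}\frac{\frac{q+1}{\beta}\langle F_n\rangle-F_n(\np)}{\mu_n^\star-1}.
\]
Our first result concerns every eigenvalue.

\begin{thm}\label{T1}
Let $N\ge3$, $1\le q<p$, and let $u_\e$ be $m$-bubble solutions. For each $s\ge0$, the $mh_s$ eigenvalues tending to $\mu_s^\star$ are
\[
\mu_s^\star+\nu\,\delta^{N-2}+o(\delta^{N-2}),
\]
where $\nu$ runs, with multiplicity, over the eigenvalues of the following quadratic form on $\mathcal Y_s^m$:
\[
\mathcal F_s(Y_1,\dots,Y_m)=\sum_{i,j}M_{ij}t_it_jY_i(\np)Y_j(\np)-\mu_s^\star\sum_id_i\,\mathfrak l(Y_i^2).
\]
\end{thm}

Since $\mathfrak l(1)=\beta-1$, the case $s=0$ contains the expansions of the first $m$ eigenvalues in \cite{YZ,CYZ}.

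The eigenvalues tending to $\mu_1^\star=1$ decide the Morse index and need more precision. Let
\[
E(h,\xi)=\tfrac12\sum_{i,j}M_{ij}(\xi)e^{h_i+h_j}.
\]
For $v=(a,\eta)\in\R^m\times(\R^N)^m$, with derivatives taken at $(\log t,\xi)$, set
\[
\mathcal Q(v)=E''[v,v]-\beta\sum_id_ia_i^2=:a^T\mathcal Ha+2a^T\mathcal C\eta+\eta^T\mathcal R\eta .
\]
Expanding the squares gives
\[
a^T\mathcal Ha=\sum_{i<j}t_it_jG(\xi_i,\xi_j)(a_i-a_j)^2+(2-\beta)\sum_id_ia_i^2 .
\]
So $\mathcal H$ is positive definite in case (R). In the other cases it is positive semidefinite, with kernel spanned by $\mathbf1=(1,\dots,1)$. Lemma \ref{point} gives $\mathcal C^T\mathbf1=2\nabla_\xi E=0$. With $\mathcal H^\dagger$ the pseudoinverse, put
\[
\mathcal B=\mathcal R-\mathcal C^T\mathcal H^\dagger\mathcal C,\qquad D_\lambda=\operatorname{diag}(\lambda_1I_N,\dots,\lambda_mI_N),\qquad c_N=\int_{\R^N}|\nabla\partial_1W|^2 .
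\]
In case (D) we also use $\gamma=\min\{p-q,q+1\}$ and the \emph{renormalized volume}
\[
\mathcal V=\lim_{\varrho\to0}\Big(\int_{\Omega\setminus\bigcup_iB(\xi_i,\varrho)}g^{p+1}-\sum_i\int_{|x|>\varrho}(t_i\Gamma)^{p+1}\Big).
\]

\begin{thm}\label{T2}
Under the assumptions of Theorem \ref{T1}, the numbers $\mu_{l\e}-1$ with $m<l\le(N+2)m$ are, in some order:
\begin{enumerate}
\item $c_N^{-1}\nu\,\delta^N+o(\delta^N)$, where $\nu$ runs over the $Nm$ eigenvalues of $D_\lambda\mathcal BD_\lambda$;
\item $\tau^2c_N^{-1}\nu\,\delta^{N-2}+o(\delta^{N-2})$, where $\nu$ runs over the positive eigenvalues of $\mathcal H$;
\item in cases \textup{(L)} and \textup{(D)}, one further number, equal respectively to
\[
\frac{|t|^2+o(1)}{8\pi^2mc_4}\,\e\delta^2\qquad\text{and}\qquad-\frac{\tau^2(p+1-\gamma)}{mc_N}\,\mathcal V\,\delta^N+o(\delta^N).
\]
\end{enumerate}
Moreover, in case \textup{(D)} the limit $\mathcal V$ is finite, $\mathcal V\le0$, and
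\begin{equation}\label{rate}
\delta^{-N}\e\int_\Omega u_\e^{q+1}\longrightarrow-\frac{q+1}{\gamma}\,\mathcal V .
\end{equation}
\end{thm}

Case (R) in the range \eqref{range} is due to \cite{YZ}, and case (L) to \cite{CYZ}. Our proof treats all cases together. For $q=1$ and $N\ge4$, \eqref{rate} sharpens the bound $\kappa=O(\delta^N)$ of \cite{KL} to an exact limit.

Write $n_+$, $n_-$ and $n_0$ for the numbers of positive, negative and zero eigenvalues of a quadratic form.

\begin{thm}\label{T3}
Let $N\ge3$, $1\le q<p$, and let $u_\e$ be $m$-bubble solutions. For small $\e$,
\begin{equation}\label{new}
m\le\ind(u_\e)\le\ind_0(u_\e)\le(N+1)m-1 .
\end{equation}
Unless \textup{(D)} holds with $\mathcal V=0$, we also have
\[
m+n_-(\mathcal B)\le\ind(u_\e)\le\ind_0(u_\e)\le m+n_-(\mathcal B)+n_0(\mathcal B).
\]
\end{thm}

For $m=1$, \eqref{new} reflects the classical strict subharmonicity of the Robin function. Bubbles in weakly connected chambers therefore suggest the bound $Nm$. The next theorem shows that this guess is false and that \eqref{new} is the only restriction.

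\begin{thm}\label{T4}
Let $N\ge4$, $1\le q<p$, $m\ge2$, and let $\iota$ be an integer with $m\le\iota\le(N+1)m-1$. There is a domain $\Omega$, a ball with finitely many spherical holes, on which \eqref{BN} has $m$-bubble solutions with $\ind(u_\e)=\ind_0(u_\e)=\iota$ for all small $\e$.
\end{thm}

\begin{Rem}
Where a coefficient in Theorem \ref{T1} or \ref{T2} vanishes, we do not determine the sign of that correction. We do not construct solutions in case (D). The domains in Theorem \ref{T4} are also constructed for $N=3$, $3<q<5$, but the existence theorems that we quote require $N\ge4$.
\end{Rem}

The proofs rest on three ideas.

\smallskip\noindent\textbf{(1) Approximate eigenfunctions.} The arguments of \cite{CKL,YZ,CYZ} pass through pointwise expansions of the true eigenfunctions. We use explicit approximate ones instead. For Theorem \ref{T2} they come from transporting the measure $f(u)\,dx$ by vector fields that are conformal near the bubbles.

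\smallskip\noindent\textbf{(2) A Clifford algebra argument.} Up to a positive term, the translation part of $\mathcal Q$ has traceless blocks. Tensoring with a Clifford module produces large subspaces on which this part vanishes. The module plays the role of the complex structure in the index estimate of Andreotti and Frankel \cite{AF}.

\smallskip\noindent\textbf{(3) Holes of negative capacity.} A small cluster of bubbles acts on another bubble like a hole of negative capacity. Together with ordinary holes, it can give the effective Robin function a local maximum. This construction can be iterated.

\subsection{Structure of the paper}
Section \ref{S2} contains the basic estimates. Theorems \ref{T1}--\ref{T4} are proved in Sections \ref{S3}--\ref{S6}, respectively.

\subsection{Notations}
We write $W_i=W_{\delta_i,\xi_{i\e}}$, $\overline W=\sum W_i$, $r_i=|x-\xi_{i\e}|$, $r=\min r_i$ and $\pi_i(x)=\pi((x-\xi_{i\e})/\delta_i)$. The balls $B_i=B(\xi_{i\e},r_0)$ have a fixed radius, so small that the concentric balls $4B_i$ are disjoint and contained in $\Omega$. We put $\kappa_i=\e\int_{B_i}u^{q+1}$ and $g_i=g-t_i\Gamma(\cdot-\xi_i)$, so that $t_ig_i(\xi_i)=-d_i$ and $t_i\nabla g_i(\xi_i)=-\nabla_{\xi_i}E$. The norm of $H_0^1$ is $\|\cdot\|$, the unit mass at $x$ is $[x]$, the standard basis of $\R^N$ is $(\mathsf e_k)$, and $x^*=x/|x|^2$. The relation $a\approx b$ means $C^{-1}b\le a\le Cb$.

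\section{Preliminaries}\label{S2}

The first lemma follows the standard lines of blow-up analysis \cite{LZ,DHR,KL}. We give the proof because we need the whole range of $N$ and $q$.

\begin{lem}\label{point}
All $\lambda_i$ are positive. We have $u+(\delta+r)|\nabla u|\le C\overline W$ in $\Omega$ and $u\approx W_i$ in $B_i$. Also $\delta^{-\tau}u\to g$, uniformly away from the $\xi_i$ and smoothly on compact subsets of $\Omega\setminus\{\xi_1,\dots,\xi_m\}$. Finally,
\begin{equation}\label{balance}
\delta^{2-N}\kappa_i\to\frac{q+1}\beta\,d_i,\qquad\nabla g_i(\xi_i)=0,
\end{equation}
and one of \textup{(R)}, \textup{(L)}, \textup{(D)} holds.
\end{lem}

\begin{proof}
Note that $f(u)\le2u^p+\e u$. By \eqref{H} and small-energy regularity (see \cite[Lemmas 6--7]{Han}), $\delta_i^\tau u(\xi_{i\e}+\delta_i\,\cdot)\to W$ in $C^2_{\rm loc}$. For the same reason, $r^2f(u)/u$ is as small as we wish on $\Omega_R=\Omega\setminus\bigcup B(\xi_{i\e},R\delta_i)$ if $R$ is large and $\e$ is small. Fix $0<\theta<\min\{\tau,2/p\}$ and set
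\[
\Phi=\sum_i\big(\delta_i^{\tau-\theta}r_i^{2-N+\theta}+\delta^{\tau-\theta}r_i^{-\theta}\big).
\]
The summand of the nearest center dominates the others up to a constant, so $-\Delta\Phi\ge cr^{-2}\Phi$. The maximum principle gives $u\le C\Phi$ on $\Omega_R$. Now $(-\Delta-\e)u\le2u^p$, and the Green function of $-\Delta-\e$ is at most $C\Gamma$. Since $p\theta<2$, integration gives $u\le C\overline W+C\delta^{p(\tau-\theta)}\le C\overline W$. Green's formula then gives $\delta^{-\tau}u\to g$. Comparison with $c\delta_i^\tau G(\cdot,\xi_{i\e})$ outside $B(\xi_{i\e},\delta_i)$ gives $u\ge cW_i$ in $B_i$.

With $F(u)=\int_0^uf$, the Pohozaev identity on $B=B(\xi_{i\e},\varrho)$ reads
\begin{equation}\label{poho}
\int_{\partial B}\Big(\varrho(\partial_\nu u)^2-\frac\varrho2|\nabla u|^2+\tau u\partial_\nu u+\varrho F(u)\Big)=\frac{\tau\beta}{q+1}\,\e\int_Bu^{q+1}.
\end{equation}
Suppose $\lambda_i=0$ and take $\varrho=(\delta_i/\delta)^{1/2}$, so that $\delta_i\ll\varrho\to0$. Green's formula and $u\le C\overline W$ give
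\[
\delta^{-\tau}u(\xi_{i\e}+\varrho x)\to\Gamma(x)\int W^p+g(\xi_i)\quad\text{in }C^1_{\rm loc}(\R^N\setminus\{0\}),
\]
where $g(\xi_i)>0$. Divided by $(\varrho\delta)^{N-2}$, the left side of \eqref{poho} tends to $-\tau g(\xi_i)\int W^p<0$, a contradiction. Thus $\lambda_i>0$. The remaining bounds follow from elliptic estimates.

For $\varrho=r_0$, the left side of \eqref{poho} divided by $\delta^{N-2}$ tends to the same integral for $g$, without the term $F$. This integral does not depend on the radius and equals $-\tau t_ig_i(\xi_i)$. The identity obtained by testing \eqref{BN} with $\partial_ku$ gives $\partial_kg_i(\xi_i)=0$ in the same way. This proves \eqref{balance}.

The $\kappa_i$ are mutually comparable, so the $d_i$ are all positive or all zero. If $\beta\ge2$, then either $N=4$ and $q=1$, or $N=3$ and $q\le3$. In the second case $\kappa\le C\e\int(\overline W^2+\overline W^4)=O(\e\delta)$, so all $d_i$ vanish.
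\end{proof}

For $V\ge0$, the H\"older and Sobolev inequalities give
\begin{equation}\label{dual}
\|Vw\|_{H^{-1}}^2\le C\|V\|_{L^{N/2}}\int_\Omega Vw^2 .
\end{equation}
We have $\int_\Omega\overline W^{p-1}\to0$, $\|\e\overline W^{q-1}\|_{L^{N/2}}\to0$ and $\e\int_\Omega\overline W^{q+1}\approx\kappa=O(\delta^{N-2})$. Also $\overline W^q\le\overline W+\overline W^p$. Therefore
\begin{equation}\label{small}
\|\overline W^{p-1}+f'(u)\|_{L^1\cap H^{-1}}\to0,\qquad\|\e\overline W^q\|_{H^{-1}}^2=o(\kappa),\qquad\|\e\overline W^q\|_{L^1}=O(\e\delta^\tau).
\end{equation}

The next lemma is the usual quasimode argument, allowing several scales.

\begin{lem}\label{quasi}
Fix $s$ and let $\mathcal L=I-\mu_s^\star(-\Delta)^{-1}f'(u)$ on $H_0^1(\Omega)$. Let $Z_1,\dots,Z_{mh_s}$ have Gram matrix tending to the identity, and suppose $\mathcal LZ_j\to0$.
\begin{itemize}
\item[(a)] If $w$ is orthogonal to all $Z_j$, then $\|w\|\le C\|\mathcal Lw\|$.
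\item[(b)] Suppose that, for some positive $\theta_j\to0$ and some constants $\nu_j$,
\[
\|\mathcal LZ_j\|=o(\theta_j),\qquad(\mathcal LZ_j,Z_k)=\theta_j\theta_k(\nu_j\delta_{jk}+o(1)),
\]
and that $\theta_j=\min_k\theta_k$ whenever $\nu_j=0$. Then the eigenvalues tending to $\mu_s^\star$ are $\mu_s^\star\big(1+\theta_j^2(\nu_j+o(1))\big)$.
\end{itemize}
\end{lem}

\begin{proof}
The eigenvalues of $\mathcal L$ are $1-\mu^\star_s/\mu_{l\e}$. Exactly $mh_s$ of them tend to $0$, and the others stay away from $0$. Let $\Pi$ be the spectral projection of the former. Then $\|Z_j-\Pi Z_j\|\le C\|\mathcal LZ_j\|$, so the $\Pi Z_j$ form an asymptotically orthonormal basis of the range of $\Pi$. In (a) this gives $\|\Pi w\|=o(\|w\|)$, and the claim follows. In (b), replacing $Z_j$ by $\Pi Z_j$ changes $(\mathcal LZ_j,Z_k)$ by $o(\theta_j\theta_k)$. So for $Z=\sum c_j\Pi Z_j$, the number $(\mathcal LZ,Z)$ lies between the two sums $\sum(\nu_j\pm o(1))\theta_j^2c_j^2$. The min--max principle concludes the proof.
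\end{proof}

For $Y\in\mathcal Y_s$ and $\Phi=W_i\,Y\circ\pi_i$, the maximum principle and the flux of $\nabla\Phi$ at infinity give
\begin{equation}\label{proj}
P\Phi=\Phi-\delta^\tau t_iY(\np)H(\cdot,\xi_i)+o(\delta^\tau)\ \text{ uniformly},\qquad \delta^{-\tau}\mu_s^\star pW_i^{p-1}\Phi\rightharpoonup t_iY(\np)[\xi_i].
\end{equation}
Let $U=\sum PW_i$ and $\omega=u-U$. By the standard optimal choice of parameters \cite{BC}, we may assume that $\omega$ is orthogonal to all such $P\Phi$ with $s=1$. This changes $\delta_i$ and $\xi_{i\e}$ by $o(\delta)$ and does not affect any statement.

\begin{lem}\label{omega}
Let $w_i=u-W_i$. Then $\|\omega\|=o(\delta^\tau)$ and $\int_{B_i}W_i^{p-1}w_i^2=o(\delta^{N-2})$.
\end{lem}

\begin{proof}
We have $-\Delta\omega-V\omega=U^p-\sum W_i^p+\e u^q$, where $V=p\int_0^1(U+\sigma\omega)^{p-1}d\sigma$ satisfies $V-f'(u)\to0$ in $L^{N/2}$. Since $|U^p-\sum W_i^p|\le C\delta^\tau\overline W^{p-1}$, the right side is $o(\delta^\tau)$ in $H^{-1}$ by \eqref{small}. As $f'(u)-p\sum W_i^{p-1}\to0$ in $L^{N/2}$, Lemma \ref{quasi}(a) applies to the $P\Phi$ with $s=1$. This gives the first claim. By \eqref{proj},
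\begin{equation}\label{wi}
w_i=\omega+\delta^\tau(g_i+o(1))\quad\text{uniformly in }B_i,
\end{equation}
which gives the second.
\end{proof}

\section{The proof of Theorem \ref{T1}}\label{S3}

In integrals over $B_i$ we write $Y$ for $Y\circ\pi_i$. Since $u\approx W_i$ there, for every real $k$ we have
\begin{equation}\label{taylor}
|u^k-W_i^k|\le CW_i^{k-1}|w_i|,\qquad|u^k-W_i^k-kW_i^{k-1}w_i|\le CW_i^{k-2}w_i^2 .
\end{equation}
By \eqref{small} and \eqref{wi}, $\e\int_{B_i}W_i^q|w_i|=o(\delta^{N-2})$. Hence $\kappa_i=\e\int_{B_i}W_i^{q+1}+o(\delta^{N-2})$, and \eqref{balance} gives
\begin{equation}\label{qterm}
\delta^{2-N}\e\int_{B_i}u^{q+1-k}W_i^kF\to\frac{q+1}\beta\,d_i\langle F\rangle\qquad\text{for }F\in C(\mathbb S^N),\ k=1,2 .
\end{equation}
Scaling in $\int_{B_i}W_i^{q+1}$ also shows that
\begin{equation}\label{prop}
d_i/t_i^\beta\ \text{ does not depend on } i .
\end{equation}

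\begin{lem}\label{moment}
If $Y\in\mathcal Y_n$ and $n\ne1$, then
\[
I:=\delta^{2-N}p\int_{B_i}W_i^pYw_i\longrightarrow d_i\,\frac{\frac{q+1}\beta\langle Y\rangle-Y(\np)}{\mu_n^\star-1}.
\]
\end{lem}

\begin{proof}
Test $-\Delta\omega=f(u)-\sum W_j^p$ with $\delta^{2-N}P\Phi$, where $\Phi=W_i\,Y\circ\pi_i$. By \eqref{proj} and \eqref{wi}, the left side is
\[
\delta^{2-N}\mu_n^\star p\int_\Omega W_i^{p-1}\Phi\,\omega=\mu_n^\star I+d_iY(\np)+o(1).
\]
By Lemma \ref{omega}, \eqref{small} and \eqref{taylor}, $f(u)-\sum W_j^p$ is $o(\delta^\tau)$ in $L^1$. Also $P\Phi-\Phi\mathbf 1_{B_i}=O(\delta^\tau)$ uniformly. So the right side is
\[
\delta^{2-N}\int_{B_i}(f(u)-W_i^p)\Phi+o(1)=I+\frac{q+1}\beta d_i\langle Y\rangle+o(1),
\]
by \eqref{taylor}, Lemma \ref{omega} and \eqref{qterm}. It remains to solve for $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $Y_i\in\mathcal Y_s$, $\Phi_i=W_i\,Y_i\circ\pi_i$ and $Z=\sum P\Phi_i$. Then $\|Z\|^2$ tends to $\mu_s^\star$ times the squared norm of $(Y_1,\dots,Y_m)$. The residual $\mathcal E=-\Delta Z-\mu_s^\star f'(u)Z$ is uniformly $o(\delta^\tau)$ outside the $B_i$. In $B_i$,
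\[
\mathcal E=-\mu_s^\star\big(f'(u)-pW_i^{p-1}\big)\Phi_i-\mu_s^\star f'(u)(Z-\Phi_i)+O(\delta^{\tau+2}),
\]
so $|\mathcal E|\le C(W_i^{p-1}|w_i|+\e W_i^q+\delta^\tau f'(u))$. By \eqref{dual}, \eqref{small} and Lemma \ref{omega}, $\mathcal E$ is $o(\delta^\tau)$ both in $H^{-1}$ and in $L^1$. In particular $\int\mathcal EZ=\sum_i\int_{B_i}\mathcal E\Phi_i+o(\delta^{N-2})$.

By \eqref{proj}, $\delta^{-\tau}(Z-\Phi_i)$ converges uniformly in $B_i$ to a function whose value at $\xi_i$ is $-\sum_jM_{ij}t_jY_j(\np)$. Hence
\[
-\delta^{2-N}\mu_s^\star\int_{B_i}f'(u)(Z-\Phi_i)\Phi_i\to t_iY_i(\np)\sum_jM_{ij}t_jY_j(\np).
\]
By \eqref{taylor} and Lemma \ref{omega},
\[
\int_{B_i}\big(f'(u)-pW_i^{p-1}\big)\Phi_i^2=(p-1)p\int_{B_i}W_i^pY_i^2w_i+q\e\int_{B_i}u^{q-1}W_i^2Y_i^2+o(\delta^{N-2}).
\]
The polynomial $Y_i^2$ is even, so it has no component in $\mathcal Y_1$. By Lemma \ref{moment} and \eqref{qterm}, the last expression is $\delta^{N-2}(d_i\mathfrak l(Y_i^2)+o(1))$. Thus $\delta^{2-N}\int\mathcal EZ\to\mathcal F_s(Y_1,\dots,Y_m)$. Now apply Lemma \ref{quasi}(b), with $\theta_j=\delta^\tau$, to a normalized eigenbasis of $\mathcal F_s$.
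\end{proof}

\section{The proof of Theorem \ref{T2}}\label{S4}

\subsection{Approximate eigenfunctions}
Define the masses, the centers of mass and an error size by
\[
T_i=\int_{B_i}u^p,\qquad\zeta_i=\frac1{T_i}\int_{B_i}xu^p,\qquad\mathfrak e=\delta^N+\delta^\tau\e\int_\Omega\overline W^q .
\]
Then $\delta^{-\tau}T_i\to t_i$ and $\mathfrak e\le C\delta^N+C\min\{\e\delta^{N-2},\kappa\}$. Since $W_i$ is radial and $r_i^2W_i^{p-1}\le C\delta^2r_i^{-2}$, Lemma \ref{omega} and the Cauchy--Schwarz inequality give
\[
|\zeta_i-\xi_{i\e}|\le C\delta^{-\tau}\int_{B_i}r_iW_i^{p-1}|w_i|=o(\delta).
\]
If $\int_{\Omega\setminus\bigcup B(\xi_i,\varrho)}\varphi=c\varrho^{-N}+c'+o(1)$ as $\varrho\to0$, we write $\fp\varphi=c'$.

\begin{lem}\label{atoms}
Let $\varphi_\e$ be uniformly bounded in $\Omega$ and harmonic in each $2B_i$. Then
\[
\delta^{-\tau-2}\Big(\int_\Omega u^p\varphi_\e-\sum_iT_i\varphi_\e(\zeta_i)\Big)
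\]
is bounded. If $\varphi_\e\to\varphi$ uniformly, and $\varphi$ and $\nabla\varphi$ vanish at all $\xi_i$, then it tends to $\fp g^p\varphi$.
\end{lem}

\begin{proof}
Outside the $B_i$, $\delta^{-\tau-2}u^p\to g^p$ uniformly. In $B_i$, the definitions of $T_i$ and $\zeta_i$ allow us to subtract from $\varphi_\e$ its first-order Taylor polynomial at $\xi_{i\e}$. The remainder $\tilde\varphi$ is $O(r_i^2)$ and has zero spherical means. So $T_i\tilde\varphi(\zeta_i)=o(\delta^{\tau+2})$ and, by Hardy's inequality,
\[
\Big|\int_{r_i<\varrho}u^p\tilde\varphi\Big|=\Big|\int_{r_i<\varrho}(u^p-W_i^p)\tilde\varphi\Big|\le C\delta^2\int_{r_i<\varrho}\frac{\delta^\tau+|\omega|}{r_i^2}\le C\delta^{\tau+2}(\varrho^{N-2}+o(1)).
\]
Let $\e\to0$ and then $\varrho\to0$.
\end{proof}

Fix cutoffs $\chi_i\in C_c^\infty(\Omega)$ with disjoint supports and a smooth partition of unity $(\psi_i)$ on $\overline\Omega$, with $\chi_i=\psi_i=1$ on $3B_i$. For fixed $v=(a,\eta)$ put
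\[
X_v=\sum_i\chi_i\big(\tau^{-1}a_i(x-\zeta_i)+\eta_i\big),\qquad b_v=\sum_ia_i\psi_i,\qquad D_v=X_v\cdot\nabla+b_v,
\]
and define $Z_v\in H_0^1(\Omega)$ by
\[
-\Delta Z_v=b_vf(u)-\dv(f(u)X_v).
\]
Then $Z_v(x)=\int D_v^yG(x,y)f(u(y))\,dy$. With the symmetric kernel $K_v=(D_v^x+D_v^y)G$, this reads
\[
Z_v=k_v-D_vu,\qquad k_v(x)=\int_\Omega K_v(x,y)f(u(y))\,dy .
\]
We have $|K_v(x,y)|\le C|x-y|^{2-N}$. The key point is that $(D_v^x+D_v^y)\Gamma(x-y)=0$ for $x,y\in3B_i$. So $K_v(\cdot,y)$ is harmonic in $2B_i$ and bounded there, uniformly in $y\in\Omega$. Hence $\delta^{-\tau}k_v$ is bounded in $\Omega$ and harmonic in each $2B_i$. By elliptic estimates for $Z_v$ and $u$ away from the centers, it is also bounded in $C^2_{\rm loc}(\Omega)$.

Let $L=-\Delta-f'(u)$. Then
\begin{equation}\label{LZ}
LZ_v=\Xi_v-f'(u)k_v,\qquad\Xi_v:=-\Delta Z_v+f'(u)D_vu=b_v\big(f(u)+uf'(u)\big)-f(u)\dv X_v .
\end{equation}
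In $B_i$ we have $\dv X_v=(p+1)a_i$, so $\Xi_v=-\beta a_i\e u^q$. Everywhere $|\Xi_v|\le C(\delta^{\tau+2}+\e\overline W^q)$.

Let $E_\e$, $E_\e'$ and $E''_\e$ denote $E$ and its derivatives at $(\log T,\zeta)$.

\begin{lem}\label{matrix}
For fixed $v=(a,\eta)$ and $v'=(a',\eta')$, we have $\|LZ_v\|_{H^{-1}}=o(\delta^\tau)$ and
\begin{align}
E_\e'[v]&=\frac\beta{q+1}\sum_ia_i\kappa_i+O(\mathfrak e),\label{grad}\\
\int Z_{v'}LZ_v&=E_\e''[v,v']-\frac{\beta^2}{q+1}\sum_ia_ia_i'\kappa_i-\int f'(u)k_vk_{v'}+O(\mathfrak e).\label{hess}
\end{align}
In particular $\delta^{2-N}\int Z_vLZ_v\to\mathcal Q(v)$. Moreover,
\begin{equation}\label{gram}
\|Z_{(a,\delta\eta)}\|^2\to c_N\sum_i\big(\tau^{-2}a_i^2+\lambda_i^{-2}|\eta_i|^2\big).
\end{equation}
\end{lem}

\begin{proof}
The residual bound follows from \eqref{LZ} and \eqref{small}. Since $\int f(u)Z_v=-\int u\Delta Z_v=\int f(u)D_vu$, we have
\begin{equation}\label{P}
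\int f(u)k_v=2\int f(u)D_vu .
\end{equation}
Apply Lemma \ref{atoms} first in $x$ and then in $y$. The terms with $\e u^q$ cost $O(\mathfrak e)$, so the left side of \eqref{P} is
\[
\sum_{i,j}T_iT_jK_v(\zeta_i,\zeta_j)+O(\mathfrak e)=-2E_\e'[v]+O(\mathfrak e).
\]
On the right side we use $\int u^sD_vu=\int(b_v-\frac1{s+1}\dv X_v)u^{s+1}$. For $s=p$ this is $O(\delta^N)$. For $s=q$, multiplied by $\e$, it is $-\frac\beta{q+1}\sum a_i\kappa_i+O(\mathfrak e)$. This proves \eqref{grad}.

Next, \eqref{LZ} and $f'(u)D_{v'}u=\Xi_{v'}+\Delta Z_{v'}$ give the exact identity
\begin{equation}\label{exact}
\int Z_{v'}LZ_v=-\int f(u)D_{v'}k_v-\int\Xi_vD_{v'}u+\int\big(\Xi_vk_{v'}+\Xi_{v'}k_v-f'(u)k_vk_{v'}\big).
\end{equation}
At $\zeta_i$ we have $D_{v'}D_v=(a_i'+\eta_i'\cdot\nabla)(a_i+\eta_i\cdot\nabla)+\tau^{-1}a_i\eta_i'\cdot\nabla$. So, by Lemma \ref{atoms} applied twice, the first term is
\[
E_\e''[v,v']+\tau^{-1}E_\e'[(0,(a_i\eta_i')_i)]+O(\mathfrak e)=E_\e''[v,v']+O(\mathfrak e),
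\]
where we used \eqref{grad}. The second term is
\[
\beta\sum_ia_i\e\int_{B_i}u^qD_{v'}u+O(\mathfrak e)=-\frac{\beta^2}{q+1}\sum_ia_ia_i'\kappa_i+O(\mathfrak e).
\]
The terms $\int\Xi_vk_{v'}$ and $\int\Xi_{v'}k_v$ are $O(\mathfrak e)$. This proves \eqref{hess}. Its limit follows from \eqref{balance} and \eqref{small}.

Finally, for $v=(a,\delta\eta)$ these estimates give $\|Z_v\|^2=\int f'(u)(D_vu)^2+o(1)$. The functions $x\cdot\nabla W+\tau W$ and $\partial_kW$ are orthogonal in $L^2(pW^{p-1})$, each with squared norm $c_N$. So \eqref{gram} follows from Lemma \ref{point} by dominated convergence.
\end{proof}

\subsection{The common dilation}
We now take $v=(\mathbf1,0)$ and drop the index $v$. Thus $b=1$ and $D=1+X\cdot\nabla$. We keep the letters $X$ and $D$ for their limits, in which $\xi_i$ replaces $\zeta_i$. Then $\delta^{-\tau}k\to k_0:=Dg+g$, uniformly in $\Omega$ and in $C^1_{\rm loc}(\Omega)$. Near $\xi_i$ we have $k_0=\tau^{-1}(x-\xi_i)\cdot\nabla g_i+2g_i$.

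\begin{lem}\label{soft}
Put $\Theta=\e\delta^2$ in case \textup{(L)} and $\Theta=\delta^N+\kappa$ in case \textup{(D)}. Then, for fixed $v'$,
\begin{equation}\label{softres}
\|LZ\|_{H^{-1}}=o(\Theta^{1/2}),\qquad\int Z_{v'}LZ=o(\Theta^{1/2}\delta^\tau).
\end{equation}
In case \textup{(L)}, $\int ZLZ=(|t|^2/8\pi^2+o(1))\e\delta^2$. In case \textup{(D)}, $\mathcal V$ is finite, \eqref{rate} holds, and $\int ZLZ=-(p+1-\gamma)\mathcal V\delta^N+o(\delta^N)$.
\end{lem}

\begin{proof}
In both cases $\mathfrak e=O(\Theta)$ and $\vartheta:=\delta^{2-N}\Theta\to0$.

\emph{Step 1: proof of \eqref{softres}.} In case (L), \eqref{balance} gives $\e\approx1/|\log\delta|$. Then $\|LZ\|_{L^{4/3}}\le C(\e\delta+\delta^2)$ and $\int f'(u)k^2=O(\Theta)$.

In case (D), Lemma \ref{atoms} gives
\[
T_ik(\zeta_i)=-2\partial_{h_i}E_\e+O(\mathfrak e),\qquad T_i\nabla k(\zeta_i)=-(2+\tau^{-1})\nabla_{\xi_i}E_\e+O(\mathfrak e).
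\]
Both are $O(\Theta)$ by \eqref{grad}. Hence
\begin{equation}\label{kb}
|k|\le C\delta^\tau(\vartheta+r^2).
\end{equation}
Since $u^{p-1}\le C\delta^2r^{-4}$, we get $\int f'(u)k^2=O(\Theta)$ and, by Hardy's inequality, $\|u^{p-1}k\|_{H^{-1}}\le C\delta^\tau\vartheta$. The other terms of $LZ$ are $O(\delta^{\tau+2}+\e\overline W^q)$. With \eqref{small}, this proves the first bound.

In both cases $E_\e''[(\mathbf1,0),v']=2E_\e'[v']$. So \eqref{grad} and \eqref{hess} give
\[
\int Z_{v'}LZ=\frac{\beta(2-\beta)}{q+1}\sum_ia_i'\kappa_i-\int f'(u)kk_{v'}+O(\Theta).
\]
The first term is $0$ in case (L) and $O(\Theta)$ in case (D). The integral is $O(\Theta^{1/2})\,o(\delta^\tau)$ by the Cauchy--Schwarz inequality.

\emph{Step 2: a formula for $\int ZLZ$.} Put $\alpha_s=s+1-\dv X$, which equals $s-p$ in the $B_i$. By \eqref{exact} and \eqref{P}, $\int ZLZ=I_p+\e I_q$, where $I_s=\int j_s(u,k)$ and
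\[
j_s(u,k)=-u^sX\cdot\nabla k-2u^sDu+\alpha_su^s(2k-Du)-su^{s-1}k^2 .
\]
Substituting $Dg=k_0-g$ and $X\cdot\nabla g=k_0-2g$, we find that away from the $\xi_i$
\begin{equation}\label{divid}
j_s(g,k_0)=-(s-1)g^{s+1}-\dv\big((g^sk_0+g^{s+1})X\big).
\end{equation}

\emph{Step 3: case \textup{(L)}.} Since $X(\zeta_i)=0$, Lemma \ref{atoms} gives $I_p=O(\delta^4|\log\delta|)$. In the $B_i$ we have $\alpha_1=-2$, so the terms $uDu$ cancel, and $|j_1(u,k)|\le C\delta^2r^{-2}$. By dominated convergence and \eqref{divid},
\[
\delta^{-2}I_1\to\lim_{\varrho\to0}\sum_i\varrho\int_{\partial B(\xi_i,\varrho)}(gk_0+g^2)=\frac{|t|^2}{8\pi^2}.
\]

\emph{Step 4: the critical terms in case \textup{(D)}.} Now $g_i$ and $k_0$ are harmonic near $\xi_i$ and vanish there to second order. With $\Gamma_i=t_i\Gamma(\cdot-\xi_i)$, it follows that
\[
g^{p+1}=\Gamma_i^{p+1}+(p+1)\Gamma_i^pg_i+O(1),\qquad g^pk_0=\Gamma_i^pk_0+O(1).
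\]
The terms $\Gamma_i^pg_i$ and $\Gamma_i^pk_0$ have zero spherical means. So $\mathcal V=\fp g^{p+1}$ exists, and $\fp\dv(g^{p+1}X)=\fp\dv(g^pk_0X)=0$. In particular,
\begin{equation}\label{pD}
\delta^{-N}\int u^pDu=\frac{\delta^{-N}}{p+1}\int\alpha_pu^{p+1}\to\frac1{p+1}\int\alpha_pg^{p+1}=\fp g^pDg .
\end{equation}
We treat the four terms of $I_p$ in turn. For the first we use Lemma \ref{atoms} with $\varphi_\e=\delta^{-\tau}X\cdot\nabla k$, and for the second \eqref{pD}. The third is supported outside the $B_i$. For the fourth, \eqref{kb} bounds the contribution of $\{r<\varrho\}$ by $C\varrho^N\delta^N+o(\Theta)$. Thus, by \eqref{divid},
\begin{equation}\label{Ip}
I_p=\delta^N\,\fp j_p(g,k_0)+o(\Theta)=-(p-1)\mathcal V\delta^N+o(\Theta).
\end{equation}

\emph{Step 5: the subcritical terms in case \textup{(D)}.} We claim that
\begin{equation}\label{Iq}
\e I_q=\frac{\gamma(2-\gamma)}{q+1}\kappa+o(\kappa),\qquad\e\int u^q(k-Du)=\frac\gamma{q+1}\kappa+o(\kappa).
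\end{equation}
If $(N-2)(q+1)\ge N$, then $\gamma=\beta$ and $\delta^{\tau(q+1)}=o(\int\overline W^{q+1})$. By H\"older's inequality, $\delta^\tau\e\int\overline W^q=o(\kappa)$. So the terms containing $k$ and the integrals outside the $B_i$ are negligible. The claim follows from $\e\int u^qDu=-\frac\beta{q+1}\kappa+o(\kappa)$ and $\alpha_q=-\beta$ in the $B_i$.

Otherwise $\gamma=q+1$ and $g^{q+1}$ is integrable. After division by $\delta^{\tau(q+1)}$, dominated convergence applies to all terms. The divergence in \eqref{divid} integrates to zero, and $k_0-Dg=g$. This gives \eqref{Iq} again.

\emph{Step 6: the rate.} Let $\hat k=\sum_jT_jK(\cdot,\zeta_j)$. Then $\delta^{-\tau}\hat k\to k_0$ uniformly, $\sum T_ik(\zeta_i)=\int f(u)\hat k$, and $\sum T_i\hat k(\zeta_i)=-4E_\e$. Lemma \ref{atoms}, applied to $k$ and to $\hat k$, gives
\[
\int f(u)k=-4E_\e+2\delta^N\,\fp g^pk_0+2\e\int u^qk+o(\Theta).
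\]
Inserting this in \eqref{P} and using \eqref{pD} and \eqref{Iq}, we obtain
\[
2E_\e=\mathcal V\delta^N+\frac\gamma{q+1}\kappa+o(\Theta).
\]
We now use analyticity, following an idea of K\"onig and Laurain \cite{KL}. The function $E$ is real analytic and vanishes at $(\log t,\xi)$. By the \L ojasiewicz inequality \cite{Lo}, $|E|\le C|\nabla E|^{1+c}$ near this point, for some $c>0$. At $(\log(\delta^{-\tau}T),\zeta)$ we have $|\nabla E|=O(\vartheta)$ by \eqref{grad}. By homogeneity, $E_\e=o(\Theta)$. Hence $\kappa=O(\delta^N)$, and \eqref{rate} follows. Finally, \eqref{rate}, \eqref{Ip} and \eqref{Iq} give the value of $\int ZLZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We apply Lemma \ref{quasi}(b) with $s=1$ to the following functions:
\begin{enumerate}
\item $c_N^{-1/2}\delta Z_{(-\mathcal H^\dagger\mathcal C\eta,\eta)}$, with $\theta=\delta^{N/2}$, where $D_\lambda^{-1}\eta$ runs over an orthonormal eigenbasis of $D_\lambda\mathcal BD_\lambda$;
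\item $\tau c_N^{-1/2}Z_{(a,0)}$, with $\theta=\delta^\tau$, where $a$ runs over an orthonormal eigenbasis of $\mathcal H$ in $(\ker\mathcal H)^\perp$;
\item $\tau(mc_N)^{-1/2}Z_{(\mathbf1,0)}$, with $\theta=\e^{1/2}\delta$ in case (L) and $\theta=\delta^{N/2}$ in case (D).
\end{enumerate}
They are asymptotically orthonormal by \eqref{gram}. Since $\mathcal C^T\mathbf1=0$, the range of $\mathcal C$ lies in that of $\mathcal H$. So the chosen vectors diagonalize $\mathcal Q$, and $\mathcal Q(-\mathcal H^\dagger\mathcal C\eta,\eta)=\eta^T\mathcal B\eta$. The other hypotheses follow from Lemmas \ref{matrix} and \ref{soft}, because $\Theta\approx\delta^N$ in case (D). The inequality $\mathcal V\le0$ follows from \eqref{rate}.
\end{proof}

\section{The proof of Theorem \ref{T3}}\label{S5}

For $v=(a,\eta)$, let $\ell_i$ be the functional $\varphi\mapsto a_i\varphi(\xi_i)+\eta_i\cdot\nabla\varphi(\xi_i)$.

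\begin{lem}\label{cliff}
Let $\xi_1,\dots,\xi_m\in\R^N$ be distinct and let $S_1,\dots,S_m$ be symmetric traceless matrices. The form
\[
\mathcal Q_0(v)=-\sum_{i\ne j}\ell_i^x\ell_j^y\,\Gamma(x-y)+\sum_i\eta_i^TS_i\eta_i
\]
has at least $m+1$ nonnegative eigenvalues. Its restriction to $\{a=0\}$ has at least $m$.
\end{lem}

\begin{proof}
Choose real symmetric $n\times n$ matrices $J_1,\dots,J_N$ with $J_kJ_l+J_lJ_k=2\delta_{kl}I$. For example, let $J_k$ be the sum of the exterior and interior products with $\mathsf e_k$ on the exterior algebra of $\R^N$. Put
\[
\mathcal S=\{(J_1\psi,\dots,J_N\psi):\psi\in\R^n\}\subset\R^N\otimes\R^n,\qquad\dim\mathcal S=n .
\]
For symmetric traceless $S$ we have $\sum_{k,l}S_{kl}J_kJ_l=0$, so the bilinear form $S\otimes I$ vanishes on $\mathcal S\times\mathcal S$. Passing from $\mathcal Q_0$ to $\mathcal Q_0\otimes I$ multiplies all multiplicities by $n$.

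On $\{a=0\}$, every $N\times N$ block of $\mathcal Q_0$ is symmetric and traceless, because $\Gamma$ is harmonic. So $\mathcal Q_0\otimes I$ vanishes on $\mathcal S^m$, which has dimension $mn$. This proves the second assertion.

For the first, translate so that $\xi_m=0$. Restrict to the subspace where $a_i=(N-2)\eta_i\cdot\xi_i^*$ for $i<m$. Then $\ell_i$ annihilates $|x|^{2-N}$, and
\[
\ell_i\big(|x|^{2-N}\varphi(x^*)\big)=\tilde\eta_i\cdot\nabla\varphi(\xi_i^*)\qquad(i<m),
\]
where $\tilde\eta_i$ is $|\xi_i|^{-N}$ times the reflection of $\eta_i$ in $\xi_i^\perp$. We also have
\[
\Gamma(x-y)=|x|^{2-N}|y|^{2-N}\Gamma(x^*-y^*),\qquad\ell_m^y\Gamma(x-y)=\Gamma(x)\big(a_m+(N-2)\eta_m\cdot x^*\big).
\]
So on this subspace
\[
\mathcal Q_0=\sum_{i,j<m}\tilde\eta_i^T\tilde S_{ij}\tilde\eta_j-c\,\eta_m\cdot\sum_{i<m}\tilde\eta_i+\eta_m^TS_m\eta_m ,
\]
with symmetric traceless $\tilde S_{ij}$. The variable $a_m$ does not appear. The form $S_m\otimes I$ is traceless and vanishes on $\mathcal S$, so it is traceless on $\mathcal S^\perp\neq\{0\}$. Hence it is nonnegative at some nonzero $\eta_*\in\mathcal S^\perp$. Therefore $\mathcal Q_0\otimes I\ge0$ on
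\[
\{\tilde\eta_1,\dots,\tilde\eta_{m-1}\in\mathcal S,\ a_m\in\R^n,\ \eta_m\in\R\eta_*\},
\]
which has dimension $mn+1$. So $\mathcal Q_0$ has more than $m$ nonnegative eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $\mu_0^\star<1<\mu_2^\star$, the lower bound in \eqref{new} and the bounds involving $\mathcal B$ follow from Theorem \ref{T2}. It remains to show that at least $m+1$ of the $(N+1)m$ eigenvalues tending to $1$ exceed $1$. By Theorem \ref{T2}, there are at least $n_+(\mathcal H)+n_+(\mathcal B)=n_+(\mathcal Q)$ such eigenvalues, and one more in case (L).

Using $\nabla g_i(\xi_i)=0$, we compute
\[
\mathcal Q(v)=\sum_{i,j}t_it_j\ell_i^x\ell_j^yH(x,y)+\mathcal Q_0\big((t_ia_i,t_i\eta_i)_i\big)+(1-\beta)\sum_id_ia_i^2,
\]
with the traceless matrices $S_i=-t_i^{-1}D^2g_i(\xi_i)$. The first sum is positive definite. Indeed, let $H_x$ equal $H(x,\cdot)$ in $\Omega$ and $\Gamma(x-\cdot)$ outside. Then $H(x,y)=\int_{\R^N}\nabla H_x\cdot\nabla H_y$, so the sum is $\int_{\R^N}|\nabla\sum t_i\ell_i^xH_x|^2$. If it vanishes, then $\sum t_i\ell_i^x\Gamma(x-\cdot)$ vanishes near infinity. By analyticity it vanishes off the poles, so $v=0$.

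In case (D) the last sum is zero, and Lemma \ref{cliff} gives $n_+(\mathcal Q)\ge m+1$. In all cases the lemma gives an $m$-dimensional subspace of $\{a=0\}$ on which $\mathcal Q$ is positive definite. This settles case (L). In case (R), the vector $(\mathbf1,0)$ is $\mathcal Q$-orthogonal to this subspace and $\mathcal Q(\mathbf1,0)=(2-\beta)\sum d_i>0$. So again $n_+(\mathcal Q)\ge m+1$.
\end{proof}

\section{The proof of Theorem \ref{T4}}\label{S6}

In this section we multiply all Green functions by a constant, so that $\Gamma(x)=|x|^{2-N}$, and we write $\Gamma_x=\Gamma(\cdot-x)$. An \emph{obstacle} $K$ is a finite union of disjoint closed balls. Let $G_K$, $H_K$ and $M_K$ refer to the domain $\R^N\setminus K$. The single layer operator $S_K:H^{-1/2}(\partial K)\to H^{1/2}(\partial K)$, with kernel $\Gamma$, is a positive isomorphism. Put $\langle\varphi,\varphi'\rangle_K=\langle S_K^{-1}\varphi,\varphi'\rangle$, so that $H_K(x,y)=\langle\Gamma_x,\Gamma_y\rangle_K$.

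A ball of radius $\varrho$ has capacity $\varrho^{N-2}$. For balls with fixed distinct centers $y_j$ and common capacity $w\to0$, scaling and a Neumann series give
\begin{equation}\label{holes}
\langle\varphi,\varphi'\rangle_K=w\sum_j\varphi(y_j)\varphi'(y_j)+o(w),
\end{equation}
uniformly for $\varphi,\varphi'$ bounded in $C^1$ near the $y_j$.

\subsection{Holes of negative capacity}
For $0\notin K$ and $e>0$, define the effective Robin function
\[
\phi_{K,e}(x)=H_K(x,x)-\frac{G_K(x,0)^2}{e+H_K(0,0)} .
\]
It equals $\mathcal E(\Gamma_x,\Gamma_x)$, where
\begin{equation}\label{Eform}
\mathcal E(\varphi,\varphi')=\langle\varphi,\varphi'\rangle_K-\frac{(\varphi(0)-\langle\Gamma,\varphi\rangle_K)(\varphi'(0)-\langle\Gamma,\varphi'\rangle_K)}{e+\langle\Gamma,\Gamma\rangle_K}.
\end{equation}
This is the bilinear form of the inverse of the operator $\left(\begin{smallmatrix}-e&\Gamma\\ \Gamma&S_K\end{smallmatrix}\right)$, which acts on charges on $\{0\}\cup\partial K$. Thus the origin behaves as a hole of capacity $-1/e$. We also apply $\mathcal E$, by linearity, to polynomials in $(y,y')$.

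\begin{lem}\label{object}
There are $K$ and $e$ such that $\psi_{K,e}(X):=|X|^{4-2N}\phi_{K,e}(X^*)$ satisfies
\[
\psi_{K,e}(X)=AX_1^2+A'(X_2^2+\dots+X_N^2)+O(|X|^3),\qquad A>0,\qquad A+(2N-3)A'<0 .
\]
\end{lem}

\begin{proof}
We use obstacles that are symmetric under $y\mapsto-y$ and whose balls are centered on the first axis. We have $\psi=\mathcal E(\varphi_X,\varphi_X)$, where
\[
\varphi_X(y)=(1-2X\cdot y+|X|^2|y|^2)^{-\tau}=1+2\tau X\cdot y+\tau\big(N(X\cdot y)^2-|X|^2|y|^2\big)+O(|X|^3).
\]
So $\psi$ is analytic near $0$, even and axially symmetric. Its value at $0$ is $\mathfrak c:=\mathcal E(1,1)$, and its quadratic part has the stated form for some $A,A'$. Applying $\Delta+(N-2)\partial_2^2$ at $0$ gives
\[
2\big(A+(2N-3)A'\big)=(N-2)^2\Lambda,\qquad\Lambda:=\mathcal E\big(-|y-y'|^2+N(y_2^2+y_2'^2)+2(N-2)y_2y_2'\big).
\]
The last term of \eqref{Eform} vanishes on odd functions, so applying $\Delta$ gives
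\[
A+(N-1)A'=(N-2)^2\sum_k\langle y_k,y_k\rangle_K\ge0 .
\]
It therefore suffices to arrange $\mathfrak c=0$ and $\Lambda<0$, which forces $A'<0<A$.

Let $e\in[\frac23,\frac32]$. All estimates below are uniform in $e$. Start from an obstacle $K_0$, with invariants $\mathfrak c_0$ and $\Lambda_0$. Add $2n$ balls of capacity $\mathfrak c_j=1/(2n)$, centered at $jR\,\mathsf e_1$ for $j=\pm1,\dots,\pm n$. The polynomial defining $\Lambda$ is invariant under translations along the axis. So, by scaling, each new ball alone has $\Lambda=C_N(2n)^{-N/(N-2)}$.

As $R\to\infty$, the block of the operator that couples the parts $i\ne j$ has kernel $(R|i-j|)^{2-N}+O(R^{1-N})$. On this block the polynomial is $-R^2|i-j|^2+O(R)$. Both estimates hold with derivatives. Expand the inverse to first order in these blocks. The remainder is $O(R^{4-2N})$, and we get $\mathfrak c=\mathfrak c_0+1+o(1)$ and
\[
\Lambda=\Lambda_0+C_N(2n)^{-\frac2{N-2}}+R^{4-N}\sum_{\substack{-n\le i,j\le n\\ i\ne j}}\mathfrak c_i\mathfrak c_j|i-j|^{4-N}+O(R^{3-N}).
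\]
\begin{itemize}
\item If $N=3$, take $K_0=\emptyset$, so that $\mathfrak c_0=-1/e$ and $\Lambda_0=0$, and take $n=1$. Then $\Lambda=(1-2/e)R+O(1)$.
\item If $N=4$, take $K_0=\emptyset$ and $n$ large. Then $\Lambda\to1-2/e+O(1/n)$.
\item If $N\ge5$, let $K_0$ be two balls of small capacity $w$ centered at $\pm\mathsf e_1$. By \eqref{holes} and \eqref{Eform}, its form is
\[
-\frac{\varphi(0)\varphi'(0)}e+w\sum_\pm\Big(\varphi(\pm\mathsf e_1)+\frac{\varphi(0)}e\Big)\Big(\varphi'(\pm\mathsf e_1)+\frac{\varphi'(0)}e\Big)+o(w).
\]
So $\mathfrak c_0=-1/e+O(w)$ and $\Lambda_0=-4w/e+o(w)$. Fix $w$ small, and then $n$ large.
\end{itemize}
In each case, for large $R$, we have $\Lambda<0$ for all $e\in[\frac23,\frac32]$. The continuous function $\mathfrak c$ of $e$ is close to $1-1/e$, so it has a zero in this interval.
\end{proof}

Call a critical point \emph{of type $j$} if it is nondegenerate, its critical value is positive, and its Hessian has exactly $j$ positive eigenvalues.

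\begin{lem}\label{model}
Let $0\le j\le N$. There are uniformly bounded obstacles $K_n\not\ni0$ with capacities tending to $0$, a point $x_0\ne0$ at positive distance from $\bigcup K_n$, and numbers $e_n\to\infty$ and $\sigma_n\to0^+$, with the following properties.
\begin{itemize}
\item[(a)] Near $x_0$, $\sigma_n^{-1}\phi_{K_n,e_n}\to\phi$ and $G_{K_n}(\cdot,0)\to c\,\Gamma$ smoothly. Here $c>0$, and $x_0$ is a critical point of $\phi$ of type $j$.
\item[(b)] With $\hat e_n=e_n+H_{K_n}(0,0)$, the sequence $\sigma_n\hat e_n$ converges, and $e_n/\hat e_n\to c'>0$.
\end{itemize}
\end{lem}

\begin{proof}
For $j\ge1$, take $2j$ balls of capacity $\sigma_n$ centered at $2\mathsf e_1\pm\mathsf e_k$, $1\le k\le j$. By \eqref{holes},
\begin{equation}\label{phij}
\sigma_n^{-1}H_{K_n}(x,x)\to\phi_j(x):=\sum_{k\le j}\sum_\pm|x-2\mathsf e_1\mp\mathsf e_k|^{4-2N}.
\end{equation}
The point $2\mathsf e_1$ is critical for $\phi_j$. The Hessian there is a positive multiple of $(2N-2)\Pi_j-jI$, where $\Pi_j$ projects onto the first $j$ coordinates. So this point has type $j$. With $e_n=1/(c_1\sigma_n)$ we get $\phi=\phi_j-c_1\Gamma^2$, and a small fixed $c_1>0$ works.

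For $j=0$, take $K$ and $e$ from Lemma \ref{object}. The maximum principle gives $c:=1-\langle\Gamma,1\rangle_K>0$, so $\partial_e\psi_{K,e}(0)>0$ by \eqref{Eform}. Given $c_0\in\R$, we can therefore choose $e(\rho)=e+O(\rho^2)$ such that
\[
\rho^{-2}\psi_{K,e(\rho)}(\rho X)\to c_0+AX_1^2+A'(X_2^2+\dots+X_N^2)\quad\text{smoothly as }\rho\to0 .
\]
Given $s\in\R$, let $K_\rho$ be the image of $K$ under the M\"obius map $y\mapsto x$ defined by $y^*=\rho(x^*-s\mathsf e_1)$. It is an obstacle within distance $O(\rho)$ of $0$. The conformal factor is $J(x)=|dy/dx|=\rho|y|^2/|x|^2$, with $J(0)=1/\rho$. The kernels $\Gamma$, $G$ and $H$ transform with the weight $J^\tau$ in each variable. With $e_\rho=\rho^{2-N}e(\rho)$, we obtain
\[
\phi_{K_\rho,e_\rho}(x)=\rho^{N-2}|x|^{4-2N}\psi_{K,e(\rho)}\big(\rho(x^*-s\mathsf e_1)\big),\qquad G_{K_\rho}(x,0)=\Gamma(x)|y|^{N-2}G_K(y,0)\to c\,\Gamma(x).
\]
So (b) and the convergences in (a) hold with $\sigma=\rho^N$ and
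\[
\phi(x)=|X|^{2N-4}\big(\mathsf P(X_1)+A'(X_2^2+\dots+X_N^2)\big),\qquad X=x^* .
\]
Here $\mathsf P(z)=c_0+A(z-s)^2$ is an arbitrary quadratic with leading coefficient $A$. For small $\theta>0$, choose it so that
\[
\big(z^{2N-4}\mathsf P(z)\big)'=(2N-2)Az^{2N-5}(z-1)(z-1-\theta).
\]
Then $x_0=\mathsf e_1$ is critical for $\phi$, with $\partial_1^2\phi(x_0)<0$. Integrating over $(0,1)$ gives
\[
\phi(x_0)=\mathsf P(1)=\frac A{(N-2)(2N-3)}+O(\theta)>0 .
\]
Since $\mathsf P'(1)=-(2N-4)\mathsf P(1)$, for $k\ge2$ we have
\[
\tfrac12\partial_k^2\phi(x_0)=A'-\mathsf P'(1)-(N-2)\mathsf P(1)=A'+\frac A{2N-3}+O(\theta)<0 .
\]
The mixed derivatives vanish by symmetry. So $x_0$ has type $0$.
\end{proof}

\subsection{Clusters}
We identify a configuration $(t,\xi)$ with the measure $\mathfrak n=\sum t_i[\xi_i]$. We write $\mathcal M_K(\mathfrak n)=t^TM_K(\xi)t$ and $G_K\mathfrak n=\sum t_iG_K(\cdot,\xi_i)$.

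\begin{Def}
An \emph{$(m,k)$-cluster} is a sequence of obstacles $K_n$ shrinking to $0$, together with smooth embeddings $z\mapsto\mathfrak n_n(z)$. These map a fixed ball about $0$ in $\R^{(N+1)m-1}$ into the configurations of $m$ distinct points outside $K_n$ with $t_i>0$ and $t_m=1$. We require the following limits, in $C^2$ with respect to $z$:
\begin{itemize}
\item[(C1)] $\xi_i\to0$ for all $i$, and $t_i^\beta\to0$ for $i<m$;
\item[(C2)] $\mathcal M_{K_n}(\mathfrak n_n(z))\to1+Q(z)$, where $Q$ is a nondegenerate quadratic form with $n_+(Q)=k$;
\item[(C3)] $G_{K_n}\mathfrak n_n(z)\to\Gamma$, locally uniformly in $\R^N\setminus\{0\}$.
\end{itemize}
\end{Def}

Dilating space by $\rho$ multiplies $\mathcal M$ by $\rho^{2-N}$, and a fixed dilation preserves (C1) and (C3). So the limit in (C2) may be changed to $e(1+Q)$ for any $e>0$. Conversely, by the Morse lemma, it is enough to obtain in (C2) a smooth limit with a critical point of type $k$.

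\begin{lem}\label{cluster}
An $(m,k)$-cluster exists whenever $m\le k\le(N+1)m-1$.
\end{lem}

\begin{proof}
For $m=1$, take the obstacles in \eqref{phij} with $j=k$ and the measure $[2\mathsf e_1+z]$. Dilate by $\sigma_n^{1/(N-2)}$. It now suffices to build an $(m+1,k+1+j)$-cluster from an $(m,k)$-cluster, for each $0\le j\le N$.

Take the data of Lemma \ref{model}, fix $n$, and write $K=K_n$. Let $(K_l',\mathfrak n_l')$ be the given cluster, dilated so that the limit in (C2) is $e_n(1+Q)$. For $x$ near $x_0$ and $T>0$, consider the obstacle $K\cup K_l'$ and the configuration
\[
\mathfrak n=T\mathfrak n_l'(z)+[x].
\]
Let $\varphi_l=G_{K_l'}\mathfrak n$, and let $S_l$ be the single layer operator on $\partial K$ with kernel $G_{K_l'}$. Then
\[
G_{K\cup K_l'}\mathfrak n=\varphi_l-G_{K_l'}S_l^{-1}\varphi_l,\qquad\mathcal M_{K\cup K_l'}(\mathfrak n)=\mathcal M_{K_l'}(\mathfrak n)+\langle S_l^{-1}\varphi_l,\varphi_l\rangle .
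\]
As $l\to\infty$, $H_{K_l'}\to0$ smoothly away from $0$, so $S_l\to S_K$ in norm. By (C3), $\varphi_l\to T\Gamma+\Gamma_x$ smoothly near $\partial K$. Hence, in $C^2$ with respect to $(x,T,z)$, we have $G_{K\cup K_l'}\mathfrak n\to G_K(T[0]+[x])$ on a large fixed sphere, and
\begin{align*}
\mathcal M_{K\cup K_l'}(\mathfrak n)&\to T^2\big(\hat e_n+e_nQ(z)\big)-2TG_K(x,0)+H_K(x,x)\\
&=\phi_{K,e_n}(x)+\hat e_n\Big(T-\frac{G_K(x,0)}{\hat e_n}\Big)^2+e_nT^2Q(z).
\end{align*}
Put $\theta_n=(\sigma_n\hat e_n)^{1/2}\to\theta\ge0$. Introduce parameters $(x,s,\hat z)$, in a small fixed ball about $(x_0,0,0)$, by
\[
T=\frac{G_{K_n}(x,0)}{\hat e_n}(1+\theta_ns),\qquad z=\theta_n\hat z .
\]
They embed this ball into the configurations of $m+1$ points. As $n\to\infty$, the limit energy above, divided by $\sigma_n$, tends in $C^2$ to
\[
\phi(x)+c^2\Gamma(x)^2\big(s^2+c'(1+\theta s)^2Q(\hat z)\big).
\]
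This function has a critical point of type $j+1+k$ at $(x_0,0,0)$. Moreover $T$ and $T^\beta$ tend to $0$ in $C^2$. On the large sphere, $G_{K_n}(T[0]+[x])-\Gamma_x\to0$ in $C^2$ with respect to the parameters, because the capacity of $K_n$ tends to $0$.

Choose $l=l(n)$ so large that these limits also hold for $K_n\cup K'_{l(n)}$ and $\mathfrak n$. By the maximum principle, $G_{K_n\cup K'_{l(n)}}\mathfrak n-\Gamma_x$ and its first two parameter derivatives are $o(1)\Gamma$ outside the large sphere. Dilating by $\sigma_n^{1/(N-2)}\to0$ gives (C1)--(C3). The same maximum principle argument gives (C3) in the case $m=1$.
\end{proof}

We need two existence theorems. Both give $m$-bubble solutions concentrating at $\xi$ for all small $\e$.
\begin{itemize}
\item[(E1)] In the range \eqref{range}, with $m\ge2$, it suffices that $(t,\xi)$ is a nondegenerate critical point of $\frac12t^TM(\xi)t-b\sum t_i^\beta$, where $b=b(N,q)>0$ is an explicit constant. The $\delta_i^\tau$ are then asymptotically proportional to the $t_i$. This is \cite[Theorem 1.1(i)]{YZ}, which is based on \cite{MiP}; see also \cite{MuP}.
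\item[(E2)] For $N=4$ and $q=1$, it suffices that $\xi$ is a nondegenerate critical point of the least eigenvalue of $M$, with positive critical value. This follows from the main theorem of \cite{PRV}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $k=(N+2)m-1-\iota$, so that $m\le k\le(N+1)m-1$, and take an $(m,k)$-cluster. By (C1) and (C2), for large $n$ the quotient
\[
t^TM_{K_n}(\xi)t\Big/\Big(\sum_it_i^\beta\Big)^{2/\beta}
\]
has a critical point of type $k$ on $\{t_m=1\}$. Fix such an $n$ and let $\Omega=B(0,R)\setminus K_n$. As $R\to\infty$, the regular part of its Green function tends locally smoothly to $H_{K_n}$. So for large $R$ the quotient for $\Omega$ also has a critical point $(t,\xi)$ of type $k$.

The quotient is invariant under scaling of $t$. Hence $(\log t,\xi)$ is a critical point of type $k$ of $E$ on a level set of $\sum e^{\beta h_i}$. This means that $\nabla_\xi E=0$ and $d_i=ct_i^\beta$ with $c>0$. The Hessian of the Lagrangian $E-\frac c\beta\sum e^{\beta h_i}$ is $\mathcal Q$. So $\mathcal Q$ is nondegenerate on the tangent space $\{\sum d_ia_i=0\}$, with $k$ positive eigenvalues. The vector $(\mathbf1,0)$ is $\mathcal Q$-orthogonal to this space, and $\mathcal Q(\mathbf1,0)=(2-\beta)\sum d_i\ge0$. Thus $n_0(\mathcal Q)=n_0(\mathcal H)$. It follows that $\mathcal B$ is invertible and
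\[
n_-(\mathcal B)=n_-(\mathcal Q)=(N+1)m-1-k=\iota-m .
\]

If $\beta<2$, then $\mathcal Q$ is nondegenerate, and (E1) applies to a suitable multiple of $t$. If $\beta=2$, the positive eigenvector $t$ belongs to the least eigenvalue $c$ of $M$, which is simple. This eigenvalue is critical at $\xi$, and its Hessian is a positive multiple of $\mathcal B$. So (E2) applies. By \eqref{prop}, the vector of limiting weights of these solutions is a positive eigenvector of $M$, hence a multiple of $t$.

In both cases the solutions are in case (R) or (L), and their matrix $\mathcal B$ is a positive multiple of the one above. Theorem \ref{T3} gives $\ind(u_\e)=\ind_0(u_\e)=\iota$.
\end{proof}

\end{document}
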